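\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MPC}{\ensuremath{\mathsf{MPC}}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Av}{Av}

\title{Massively Parallel Spanners with Smaller Stretch\\ and Fault Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas, Dory, Ghaffari, Mitrovi\'c and Nazari showed that spanners with stretch $k^{1+o(1)}$ and about $n^{1+1/k}$ edges can be computed in $\poly(\log k)$ rounds of massively parallel computation (\MPC), with strongly sublinear local memory and $\tO(m)$ total memory. We strengthen their trade-off between rounds and stretch in two directions, both for weighted graphs.
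\begin{itemize}
\item The loss in stretch depends only on the available memory. In $O(\log k)$ rounds and with total memory $\tO(m)$, the stretch $O(k^{1+\eps})$ improves to $O(k\,(\log_{m/n} n)^{\eps})$. With total memory $\tO(m+n^{1+1/\log^c k})$, for any constant $c$, it improves to $O(k)$.
\item At no cost in rounds, and still with total memory $\tO(m)$, the spanners of the original trade-off can be made to tolerate any number $f$ of vertex and edge faults. They have $O(f^{1-1/k}n^{1+1/k}+fn\log k)$ edges, and the second term disappears for stretch $O(k^{1+\eps})$.
\end{itemize}
We also obtain fault-tolerant spanners of stretch exactly $2k-1$ and size $O(k^2f^{1-1/k}n^{1+1/k})$ in $O(\log k)$ rounds with total memory $\tO(m+fn^{1+1/\log k})$. As an application, vertex-connectivity certificates with $O(fn)$ edges can be computed in $O(\log\log n)$ rounds with total memory $\tO(m)$.
\end{abstract}

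\section{Introduction and Related Work}

\subsection{Massively Parallel Computation}
The \MPC\ model \cite{KSV10,GSZ11} is the standard abstraction of systems such as MapReduce. The edges of a graph with $n$ vertices and $m$ edges are spread over many machines. In each round a machine computes locally, and then sends and receives at most as many words as it can store.

We work in the \emph{strongly sublinear} regime, where a machine stores $O(n^\gamma)$ words for an arbitrary constant $\gamma\in(0,1)$. The resources of interest are the number of rounds and the total memory. Hidden constants may depend on $\gamma$, logarithms are to base $2$, and $\tO$ hides factors $\poly(\log n)$. Graphs are simple and undirected, with positive weights that we only ever compare.

\subsection{Spanners and Massively Parallel Computation}
A subgraph $H$ of $G$ is an \emph{$\alpha$-spanner} if it preserves all distances up to a factor $\alpha$, called the \emph{stretch} \cite{PS89}. Stretch $2k-1$ is always possible with $O(n^{1+1/k})$ edges. The algorithm of Baswana and Sen \cite{BS07} comes within a factor $k$ of this size and takes $O(k)$ rounds.

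Biswas et al.~\cite{BDGMN21} gave exponentially faster algorithms. For a parameter $t\ge1$, put
\[
s=\frac{\log(2t+1)}{\log(t+1)}\le 1+\frac1{\log(t+1)} .
\]
Their main theorem gives stretch $O(k^s)$ and size $O((t+\log k)\,n^{1+1/k})$ in $O(\frac{t\log k}{\log (t+1)})$ rounds, with total memory $\tO(m)$. For unweighted graphs, building on Parter and Yogev \cite{PY18}, they also obtain stretch $O(k)$ and size $O(kn^{1+1/k})$ in $O(\log k)$ rounds, with total memory $\tO(m+n^{1+\gamma})$. They note that, by \cite{GKU19}, component-stable algorithms for optimal spanners need $\Omega(\log k)$ rounds unless the one-versus-two-cycles conjecture fails.

Recently, Cho, Dory, Maus and de Vos \cite{CDMV26} obtained stretch $O(k^{1+\eps})$ in $O(\log k)$ rounds deterministically, with $O(n^{1+1/k})$ edges and total memory $O(m+n)$. Constant-round algorithms are known for machines of near-linear memory and for the Congested Clique \cite{DFKL21,CZ22,CDMV26}.

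\paragraph{Fault-tolerant spanners.}
A subgraph $H$ is an \emph{$f$-fault-tolerant} $\alpha$-spanner \cite{CLPR10} if $H-F$ is an $\alpha$-spanner of $G-F$ for every set $F$ of at most $f$ vertices and edges. For vertex faults and stretch $2k-1$, size $O(f^{1-1/k}n^{1+1/k})$ is achievable \cite{BP19}, also in polynomial time \cite{BDR21}. This size is necessary under the girth conjecture \cite{BDPV18}.

Two known routes lead to \MPC\ algorithms. Parter's PRAM algorithm \cite{Par22} has optimal size up to polylogarithmic factors, but it takes $\poly(\log n)$ rounds. The reduction of Dinitz and Krauthgamer \cite{DK11}, applied to \cite{BDGMN21}, takes $\poly(\log k)$ rounds, but it loses a factor of about $f\log n$ in both the size and the total memory.

\medskip
\noindent\textbf{Question:} \emph{How small a stretch, and how much fault tolerance, can be obtained in $O(\log k)$ rounds when the total memory is close to the size of the input?}

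\subsection{Our Contribution}
Our main result adds two parameters to the trade-off of \cite{BDGMN21}: the number $f$ of faults, and a parameter $\kappa$ that measures the total memory. For ordinary spanners, take $f=1$.

\begin{theorem}\label{thm:main}
Let $G$ be a weighted graph, and let $f\ge1$, $2\le\kappa\le k\le\log(n/f)$ and $1\le t\le\kappa$ be integers. There is an \MPC\ algorithm that runs in $O(\log k+\frac{t\log\kappa}{\log(t+1)})$ rounds and w.h.p.\ outputs an $f$-fault-tolerant spanner of
\[
\text{stretch }\ O(k\,\kappa^{s-1})
\qquad\text{and size }\ O\Big(f^{1-1/k}n^{1+1/k}+fn\log\frac{2tk}{\kappa}\Big).
\]
It uses $O(n^\gamma)$ memory per machine and total memory $\tO(m+f^{1-1/\kappa}n^{1+1/\kappa})$.
\end{theorem}

Write $Z=f^{1-1/k}n^{1+1/k}$. Larger values of $k$ are not needed, since $Z=O(fn)$ at $k=\lfloor\log(n/f)\rfloor$. If $m\le Z$ we can output $G$, so the choice $\kappa=k$ needs only total memory $\tO(m)$. Hence the case $f=1$, $\kappa=k$ has the rounds, stretch and memory of \cite{BDGMN21}, with the smaller size $O(n^{1+1/k}+n\log 2t)$. For smaller $\kappa$, the loss $k^{s-1}$ in the stretch drops to $\kappa^{s-1}$.

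The same method gives the exact stretch $2k-1$.

\begin{theorem}\label{thm:exact}
For $f,\kappa,k$ and memory as in Theorem~\ref{thm:main}, there is an \MPC\ algorithm that runs in $O(\log k+\kappa)$ rounds and w.h.p.\ outputs an $f$-fault-tolerant $(2k-1)$-spanner with $O(k^2Z)$ edges.
\end{theorem}

We single out the cases that take $O(\log k)$ rounds.

\begin{corollary}\label{cor:cases}
Fix constants $\eps,c>0$. Suppose that $m>Z$, and let $\kappa_G=\log(n/f)/\log\frac{m}{fn}$, which is less than $k$. In $O(\log k)$ rounds, one can compute w.h.p.\ an $f$-fault-tolerant spanner with any of the following guarantees:
\begin{enumerate}
\item stretch $O(k^{1+\eps})$ and size $O(Z)$, with total memory $\tO(m)$;
\item stretch $O(k\,\kappa_G^{\eps})$ and size $O(Z+fn\log k)$, with total memory $\tO(m)$;
\item stretch $O(k)$ and size $O(Z+fn\log k)$, with total memory $\tO(m+fn^{1+1/\log^c k})$;
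\item stretch $2k-1$ and size $O(k^2Z)$, with total memory $\tO(m+fn^{1+1/\log k})$.
\end{enumerate}
\end{corollary}

For $f=1$, the third item extends the $O(k)$-stretch result of \cite{BDGMN21} to weighted graphs. As $k$ grows, it also replaces the memory term $n^{1+\gamma}$ by $n^{1+o(1)}$.

\paragraph{Connectivity certificates.}
A fault-tolerant spanner of any finite stretch preserves connectivity under faults. This gives the following application.

\begin{corollary}\label{cor:cert}
For every $f\ge1$, in $O(\log\log n)$ rounds and with total memory $\tO(m)$, one can compute w.h.p.\ a subgraph $H$ with $O(fn)$ edges such that $H-F$ and $G-F$ have the same components for every set $F$ of at most $f$ vertices and edges.
\end{corollary}

The size is optimal up to a constant, since an $(f+1)$-connected graph has minimum degree above $f$.

Our results have three limitations. The algorithms are randomized, unlike those of \cite{CDMV26}. The size in Theorem~\ref{thm:exact} exceeds the existential bound by a factor $k^2$. Most importantly, on the sparsest inputs, where $\kappa_G=\Theta(k)$, our stretch with total memory $\tO(m)$ is no better than that of \cite{BDGMN21}. We therefore leave the following question unresolved.

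\medskip
\noindent\textbf{Open Problem.} \emph{Is stretch $O(k)$ possible in $\poly(\log k)$ rounds with total memory $\tO(m)$ when $m=n^{1+O(1/k)}$?}

\section{Overview of Our Techniques}

\subsection{Growing Clusters through Relays}
We perform $q=8f$ \emph{runs} of a clustering algorithm. The paths built by a run may pass only through its \emph{relays}, a random set of about $n/q$ vertices. Each vertex serves at most three runs, so an edge that is spanned in half of the runs survives any $f$ faults. The other edges are detected by consulting $O(\log n)$ random runs, and we keep them.

The difficulty is that a run must span almost all edges of $G$, although it can afford to read only the $O(m/q)$ edges that touch its relays. We let every edge simulate the clustering \emph{as if its own two endpoints were relays}. The edge is missed if this simulation would select it. An edge is really selected in that way only if both endpoints are relays, which has probability about $1/q^2$ and is independent of the simulation. So the number of missed edges is about $q^2$ times the size of a spanner on $n/q$ vertices, that is, $q^2(n/q)^{1+1/k}=O(Z)$.

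\subsection{Obtaining Better Stretch}
The algorithm of \cite{BDGMN21} contracts its clusters after every $t$ growth steps, and each contraction costs a factor of almost $2$ in the stretch. We replace the early contractions by one long sequence of growth steps, which we evaluate in logarithmically many rounds by graph exponentiation.

This requires every decision to depend on few earlier decisions. We arrange it by splitting the edges into layers according to their rank in the sorted adjacency lists. Within a layer, the number of relevant neighbors is polynomial in the rate at which clusters are sampled. A factor $B$ of extra memory then reduces the number of clusters by a factor $B^{\Omega(1)}$, with only a constant loss in stretch. What remains is the trade-off of \cite{BDGMN21} with $O(\kappa)$ in place of $k$.

\subsection{Related Spanner Constructions}
Our growth step is a variant of the step of Baswana and Sen \cite{BS07}, and the schedule of epochs and contractions is from \cite{BDGMN21}. Parter \cite{Par22} gave a different fault-tolerant version of Baswana--Sen clustering. Random vertex subsets of density about $1/f$ are used in \cite{DK11,BP19}, and deciding on an edge by a vote over such subsets is due to Bodwin, Dinitz and Robelle \cite{BDR21}. Our count of missed edges is in the spirit of the sampling lemma of Karger, Klein and Tarjan \cite{KKT95}. Splitting by degree and contracting stars follows \cite{DFKL21}; see also \cite{CZ22}. Graph exponentiation goes back to \cite{LW10} and was used for spanners in \cite{PY18,BDGMN21}.

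\section{Fault Tolerance by Voting}\label{sec:vote}

Throughout, we write
\[
q=8f,\qquad \nu=n/f,\qquad D=\nu^{1/k}\ge2,\qquad B=\nu^{\gamma/(2\kappa)} .
\]
Thus $Z=fnD$, and total memory $\tO(m+fnB)$ is within our budget. Fix a total order $\prec$ on the edges in which lighter edges come first. We identify an edge with the set of its two endpoints.

Let $E'$ be a set of edges to be spanned. Run $c\in[q]$ produces a vertex set $W_c$, a subgraph $H_c$ of $G$, and a set $M_c\subseteq E'$ of \emph{missed} edges.

\begin{definition}
In run $c$, an \emph{$e$-walk} is a walk in $H_c$ whose edges all precede $e$ and whose vertices all lie in $W_c\cup e$. The edge $e$ is \emph{$\alpha$-covered} if an $e$-walk with at most $\alpha$ edges joins its endpoints. The \emph{cost} of the run is $q|H_c|+4|M_c|$.
\end{definition}

Each edge $e\in E'$ \emph{consults} $L=\Theta(\log n)$ independent uniformly random runs. It is \emph{kept} if it is missed in at least $L/4$ of these consultations. Let $H$ consist of the kept edges and all the subgraphs $H_c$.

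\begin{lemma}\label{lem:vote}
Suppose that every vertex lies in at most three sets $W_c$. Suppose also that every run has expected cost at most $Y$ and $\alpha$-covers all edges of $E'\setminus M_c$. Then $\mathbb E|H|\le Y$. Moreover, w.h.p., for every set $F$ of at most $f$ faults and every $e\in E'$ that is present in $G-F$, the endpoints of $e$ have distance at most $\alpha\, w(e)$ in $H-F$.
\end{lemma}
\begin{proof}
By Markov's inequality, an edge that is missed in a fraction $x$ of the runs is kept with probability at most $4x$. Hence $\mathbb E|H|\le\sum_c\mathbb E\big[|H_c|+4|M_c|/q\big]\le Y$.

By the Chernoff bound, w.h.p.\ every edge that is missed in at least half of the runs is kept. Every other edge $e$ has covering walks in more than $4f$ runs. A faulty vertex $x\notin e$ lies on at most three of these walks. A faulty edge other than $e$ has an endpoint outside $e$, so it also lies on at most three of them. Some walk therefore survives, and its weight is at most $\alpha\, w(e)$.
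\end{proof}

If this conclusion holds for all edges of $G$, then $H$ is an $f$-fault-tolerant $\alpha$-spanner: apply it to each edge of a shortest path in $G-F$.

\section{Cluster Growth through Relays}\label{sec:step}

We now describe one growth step of a fixed run $c$.

\subsection{Algorithm}

\paragraph{Relays.}
The steps of a run are divided into at most two \emph{phases}. For each phase, every vertex independently picks a uniformly random \emph{home} in $[q]$. The homes are shared by the $q$ runs, and $W_c$ contains all vertices with home $c$ in some phase. Each step has a \emph{relay rate} $\theta$, and the relay rates in a phase sum to at most $1/2$. The relay set $R$ of the step contains each vertex with home $c$ independently with probability $\theta$.

\paragraph{State.}
An edge $\{u,v\}$ has two \emph{darts}, $(u,v)$ and $(v,u)$. The dart $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. Darts are ordered by their edges, with a fixed rule for ties. The run maintains the following.
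\begin{itemize}
\item A set of \emph{live} edges of $E'$, whose darts are also called live.
\item A set $A$ of vertices, and a \emph{label} in $A$ for each live dart. A label plays the role of a cluster center. The \emph{target} $\tau(a)$ of a dart $a$ is the label of the reverse dart.
\item Disjoint \emph{groups} of darts, which contain all live darts and possibly others. Each group has a vertex called its \emph{hub}. A group is either \emph{ordinary} or a \emph{star}, and all darts of a star have the same tail.
\end{itemize}

\paragraph{A step with sampling rate $b$ and relay rate $\theta$.}
A step may also have a \emph{cap} $\Lambda$; by default $\Lambda=\infty$.
\begin{enumerate}[(1)]
\item Draw $R$. Form $A'$ by keeping each element of $A$ independently with probability $1/b$.
\item For a dart $a$ on an edge $e$, let $\Av(a)$ be the set of darts in the group of $a$, live or not, whose edge $e'$ satisfies
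\[
e'\prec e\qquad\text{and}\qquad e'\subseteq R\cup e .
\]
Call $a$ \emph{crowded} if $|\Av(a)|>\Lambda$. The \emph{candidates} of a live dart $a$ are the live darts in $\Av(a)$ with target in $A'\cup\{\tau(a)\}$. The first candidate is the \emph{witness} of $a$. A live dart without candidates is \emph{fresh}.
\item Consider each fresh dart that is not crowded. In an ordinary group, add its edge to $H_c$ if it has an endpoint in $R$. In a star, add its edge if its head is in $R$.
\item Treat every live edge by the first rule that applies.
\begin{enumerate}[(a)]
\item If one of its darts is fresh or crowded, the edge is \emph{missed} and stops being live.
\item If, for one of its darts $a$, the witness has target $\tau(a)$ or is incident to the head of $a$, the edge is \emph{finished} and stops being live.
\item Otherwise the edge stays live, and each of its darts takes the target of its witness as its new label.
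\end{enumerate}
All these updates are simultaneous. Finally, replace $A$ by $A'$.
\end{enumerate}

An \emph{epoch} is a sequence of steps with the same groups. A \emph{contraction} forms one ordinary group for each $x\in A$. It has hub $x$ and consists of the live darts with label $x$.

\subsection{Stretch Analysis}

\begin{definition}
The state has \emph{radii} $(r,\rho)$ if the following holds for every live edge $e$ and each of its darts $a$. The tail of $a$ is joined to the hub of the group of $a$ by an $e$-walk with at most $r$ edges, and to the label of $a$ by an $e$-walk with at most $\rho$ edges.
\end{definition}

\begin{lemma}\label{lem:radius}
If the radii are $(r,\rho)$ before a step, then they are $(r,\rho+2r+1)$ after it. Every edge finished in the step is $(2r+1+2\rho)$-covered.
\end{lemma}
\begin{proof}
Let $a=(u,v)$ be an uncrowded live dart on $e$, with witness $a'=(u',v')$ on $e'$. We first show that $e'$ is added to $H_c$.

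Since $e'\prec e$ and $e'\subseteq R\cup e$, we have $\Av(a')\subseteq\Av(a)$. So $a'$ is not crowded. Since $\tau(a')\in A'\cup\{\tau(a)\}$, a candidate of $a'$ would be a candidate of $a$ that precedes $a'$. So $a'$ is fresh. Since $e'\ne e$, some endpoint of $e'$ lies outside $e$ and hence in $R$. In a star, this endpoint is the head. Thus $e'$ is added.

Every $e'$-walk is an $e$-walk, because $e'\prec e$ and $e'\subseteq W_c\cup e$. Go from $u$ to the hub, then to $u'$, along $e'$ to $v'$, and on to $\tau(a')$. This is an $e$-walk with at most $2r+1+\rho$ edges, which proves the first claim. If $v\in e'$, the walk visits $v$. If $\tau(a')=\tau(a)$, it extends to $v$ with at most $\rho$ further edges. This proves the second claim.
\end{proof}

A contraction turns radii $(r,\rho)$ into $(\rho,\rho)$. An epoch of $j$ steps that starts with $r=\rho$ therefore multiplies $2\rho+1$ by $2j+1$.

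We will also use that a new label does not depend on the head of the dart.

\begin{lemma}\label{lem:tail}
Suppose that a dart with tail $u$ stays live in a step. Among the darts of its group that were live at the start of the step, take the first whose target is in $A'$ and whose edge is contained in $R\cup\{u\}$. The target of this dart is the new label.
\end{lemma}
\begin{proof}
Rule (b) did not apply, so the witness has both properties. An earlier live dart with both properties would be an earlier candidate.
\end{proof}

\subsection{Size Analysis}

\begin{lemma}\label{lem:cost}
Condition on the history of run $c$ before a step. Suppose that there are $g$ ordinary groups and $g_*$ stars. Apart from edges that are missed because of crowding, the expected cost of the step is
\[
O\Big(\frac{q^2gb}{\theta^2}+\frac{q\,g_*b}{\theta}\Big).
\]
For a step with $A'=\emptyset$, the same bound holds with $b$ replaced by the number of labels in use.
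\end{lemma}
\begin{proof}
About the homes of the current phase, the history reveals only which earlier relay sets contained each vertex. So the events $x\in R$ remain independent. If $x$ was a relay earlier in the phase, then its home is $c$. Otherwise its home is $c$ with conditional probability at least $\frac1q\prod_i(1-\theta_i)\ge\frac1{2q}$, where the $\theta_i$ are the earlier relay rates of the phase. In both cases
\[
p_x:=\Pr[x\in R]\ \ge\ p:=\theta/(2q).
\]

Consider an ordinary group. Call a live dart \emph{internal} if both of its endpoints are in $R$. Fix $R$, and list the distinct targets $y_1,y_2,\dots$ of the internal darts in order of first appearance. Let $J$ be the first index with $y_J\in A'$, or the length of the list if there is none. Then $\mathbb E J\le b$. A fresh internal dart lies on the edge where its target first appears, and this edge is not later than the edge where $y_J$ first appears. So it lies on the edge of first appearance of one of $y_1,\dots,y_J$. Hence at most $2J$ internal darts are fresh.

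Whether a dart $a=(u,v)$ is fresh depends on $R$ only through $R\cup\{u,v\}$. It is therefore independent of the events $u\in R$ and $v\in R$. Summing over the live darts of the group gives
\[
\sum_{a=(u,v)}p_up_v\Pr[a\text{ is fresh}]\le 2b .
\]
So the expected number of fresh darts is at most $2b/p^2$. Since $p_u+p_v\le 2p_up_v/p$, the expected number of added edges is at most $4b/p$. The group thus costs at most $4qb/p+8b/p^2=O(q^2b/\theta^2)$ in expectation.

In a star, a dart with head in $R$ belongs to $\Av(a)$ for every later dart $a$. Apply the same listing argument to the live darts with head in $R$. It gives $\sum_{a=(u,v)} p_v\Pr[a\text{ is fresh}]\le b$. In expectation, at most $b$ edges are added and at most $b/p$ darts are fresh, so the cost is $O(qb/\theta)$.

If $A'=\emptyset$, then $J$ is at most the number of labels in use.
\end{proof}

\section{General Trade-off between Stretch, Rounds and Memory}\label{sec:general}

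\subsection{General Trade-off Algorithm}

\paragraph{Layers.}
Sort the edges at every vertex by $\prec$. The \emph{rank} of an edge is the smaller of its positions in the lists of its two endpoints. At most $nx$ edges have rank at most $x$.

Let $K=\lceil 2tk/\kappa\rceil$, so that $2t\le K\le 2k\le\nu$. Let $\Delta_0\ge D$ be an integer, to be chosen later. This section handles the edges of rank above $q\Delta_0$. For $\Delta=\Delta_0,\Delta_0^2,\Delta_0^4,\dots$, put
\[
\Gamma=\max\{\Delta,K\},\qquad h=\Big\lfloor\frac{\log B}{20\log\Gamma}\Big\rfloor .
\]
If $h\ge1$, \emph{layer} $\Delta$ consists of the edges with rank in $(q\Delta,q\Delta^2]$. It has at most $2nq\Gamma^2$ darts. The first $\Delta$ with $h=0$ gives the last layer, which consists of all edges of rank above $q\Delta$.

Since $B\le D^{k/\kappa}$, there are $O(\log K)$ layers, and $h\le k/\kappa\le\Gamma$. A nonempty layer has $q\Delta<n$, and hence $\Gamma\le\nu$.

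The layers are processed in parallel and independently, each with its own $q$ runs and its own vote. Fix a nonempty layer $E'$ and a run $c$.

\paragraph{Initialization.}
Each vertex independently, with probability $1/\sqrt\Delta$, becomes a \emph{center} of one uniformly random run. The initial set $A$ consists of the centers of run $c$, and we put them in $W_c$. Together with its two homes, a vertex thus lies in at most three sets $W_c$.

The \emph{anchor} of a vertex $u$ is the first edge of $G$ from $u$ to $A$, if there is one. Add all anchors to $H_c$. An edge of $E'$ is live if both of its endpoints have anchors that precede it. Otherwise it is missed. Label each live dart by the center to which the anchor of its tail leads, and contract. The radii are $(1,1)$.

At any later time, the \emph{slack} $\sigma$ is $\sqrt\Delta$ times the product of the sampling rates used so far. It is not random, and $\mathbb E|A|=n/(q\sigma)$.

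\paragraph{Phase 1.}
Perform two epochs with $b=\sqrt\Delta$, each followed by a contraction.
\begin{enumerate}[(A)]
\item The first has $6$ steps, with $\theta=1/24$.
\item The second has $y=\lceil16\log_\Delta\Gamma\rceil=O(\log K)$ steps, with $\theta=1/(4y)$.
\end{enumerate}
The slack is now at least $\Gamma^8$.

By Lemma~\ref{lem:tail} and induction, during this phase all live darts with a given tail $u$ share one group and one label. We record this group and label at $u$, and update them by the rule of that lemma whether or not $u$ still has live darts. If $u$ has no anchor, or the rule finds no dart, then $u$ has no live darts left and \emph{drops out}.

\paragraph{Phase 2.}
This phase uses new homes.
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item \emph{The long epoch.} Skip this part if $h=0$. Otherwise regroup as follows, considering only vertices that have not dropped out. A vertex is \emph{heavy} if it is the tail of more than $q\Gamma^6$ darts of $E'$, and \emph{light} otherwise.
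\begin{itemize}
\item Cut the darts leaving each heavy vertex $u$ into as few stars as possible, each with hub $u$ and at most $q\Gamma^6$ darts.
\item Cut the light vertices with each label $x$ into as few sets as possible of at most $q\Gamma^4$ vertices. The darts whose tails lie in one such set form an ordinary group with hub $x$.
\end{itemize}
The radii $(\rho,\rho)$ remain valid. Perform $h$ steps with $b=\Gamma$, $\theta=1/(4h)$ and cap $\Lambda=\Gamma^{13}$. Then contract.
\item \emph{The main epochs.} For $i=1,2,\dots$, let $\sigma_i$ be the current slack. Perform $t$ steps with
\[
b_i=\frac{\sigma_i}{t^38^i},\qquad \theta=\frac1{t\,2^{i+2}},
\]
and contract. Stop as soon as the slack is at least $\nu^2$, possibly in the middle of an epoch. Edges that are still live are then missed.
\end{enumerate}
In each phase the relay rates sum to at most $1/2$, as required.

\subsection{General Stretch Analysis}

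\begin{lemma}\label{lem:stretch}
The main epochs have $O(\frac{t\log\kappa}{\log(t+1)})$ steps in total. Every edge of the layer that is not missed is $\alpha$-covered, where $\alpha=O(\kappa^{s-1}\log_\Delta\nu)$. The hidden constants depend only on $\gamma$.
\end{lemma}
\begin{proof}
Put
\[
\lambda=\frac{\log\nu}{(h+1)\log\Gamma}.
\]
Since $\Gamma\le\nu$ and $\Gamma^h\le\nu$, we have $\lambda\ge1/2$. By the definition of $h$, we have $\lambda\le20\log\nu/\log B=40\kappa/\gamma$.

From $\sigma_{i+1}=\sigma_ib_i^t$ we get $b_{i+1}=b_i^{t+1}/8$, that is,
\[
\log b_{i+1}-3/t=(t+1)(\log b_i-3/t).
\]
Also $\sigma_1\ge\Gamma^{h+8}$ and $8t^3\le\Gamma^3$, so $b_1\ge\Gamma^{h+5}\ge8\Gamma^{h+1}$. Therefore
\[
\log b_i\ \ge\ (t+1)^{i-1}(h+1)\log\Gamma\ =\ (t+1)^{i-1}\,\frac{\log\nu}{\lambda}.
\]
In particular, all sampling rates exceed $1$.

Suppose that the last main epoch has index $z+1$. It starts with slack below $\nu^2$, so $b_{z+1}<\nu^2$ and $(t+1)^z<2\lambda$. The number of steps is at most $t(z+1)$, which gives the first claim because $t\le\kappa$ and $\kappa\ge2$.

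The last epoch has $j\le\lceil2\lambda/(t+1)^z\rceil\le4\lambda/(t+1)^z$ steps. As $2t+1=(t+1)^s$, the main epochs multiply $2\rho+1$ by
\[
(2t+1)^z(2j+1)\le12\lambda\,(t+1)^{z(s-1)}=O(\lambda^s).
\]
If there is no main epoch, this factor is $1=O(\lambda^s)$. At the end of the run, therefore,
\[
2\rho+1\le3\cdot13\cdot(2y+1)(2h+1)\cdot O(\lambda^s)
=O\big(\log_\Delta\Gamma\cdot(h+1)\lambda\cdot\lambda^{s-1}\big)
=O(\kappa^{s-1}\log_\Delta\nu).
\]
Every edge that is not missed was finished in some step. By Lemma~\ref{lem:radius} it is $2\rho$-covered, for the final value of $\rho$.
\end{proof}

\subsection{General Size Analysis}

\begin{lemma}\label{lem:size}
The expected cost of a run is $O\big(qn\,(1+(\log K/\Delta)^3)\big)$.
\end{lemma}
\begin{proof}
\emph{Initialization.} There are at most $n$ anchors. An edge of the layer has position above $q\Delta$ at both endpoints. So the expected number of edges missed on account of a given vertex is at most
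\[
\sum_{x\ge q\Delta}\Big(1-\frac1{q\sqrt\Delta}\Big)^x\le q\sqrt\Delta\,e^{-\sqrt\Delta}\le q .
\]
The initialization costs $O(qn)$.

\emph{Epochs other than the long one.} If such an epoch starts with slack $\sigma$, then it has $n/(q\sigma)$ groups in expectation. By Lemma~\ref{lem:cost}, each of its steps costs $O(qn\,b/(\sigma\theta^2))$. Epoch (A) has $\sigma=b$ and costs $O(qn)$. Epoch (B) has $\sigma=b\Delta^3$ and costs $O(qn\,y^3/\Delta^3)$. Main epoch $i$ costs
\[
t\cdot O\Big(qn\,\frac{t^24^i}{t^38^i}\Big)=O(qn/2^i).
\]

\emph{The long epoch.} There are at most $|A|+n/(q\Gamma^4)$ ordinary groups, which is at most $2n/(q\Gamma^4)$ in expectation. There are at most $2\cdot2nq\Gamma^2/(q\Gamma^6)=4n/\Gamma^4$ stars. Since $h\le\Gamma$, Lemma~\ref{lem:cost} bounds the cost of the $h$ steps, apart from crowding, by $O(qn\,h^3/\Gamma^3)=O(qn)$.

To bound crowding, condition only on the initialization and Phase~1. This fixes the groups. A group has at most $q^2\Gamma^{10}$ darts, and any vertex is an endpoint of at most $2q\Gamma^6$ of them. Phase~2 uses new homes, so in each step the vertices lie in $R$ independently with probability at most $1/q$. Hence $\mathbb E|\Av(a)|\le\Gamma^{10}+4\Gamma^6\le2\Gamma^{10}$, and a dart is crowded with probability at most $2/\Gamma^3$. Over all steps, crowding causes at most $h\cdot2nq\Gamma^2\cdot2/\Gamma^3\le4qn$ misses in expectation.

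\emph{Termination.} An edge can be live at the end only if $A\neq\emptyset$. This has probability at most $n/(q\nu^2)\le1/\nu$. So at most $n^2/\nu=fn$ further edges are missed in expectation.
\end{proof}

We now apply Lemma~\ref{lem:vote} to each layer and sum over the $O(\log K)$ layers.

\begin{corollary}\label{cor:layers}
The algorithm selects $O\big(fn\,(\log K+(\log K/\Delta_0)^3)\big)$ edges in expectation. W.h.p., the conclusion of Lemma~\ref{lem:vote} holds for all edges of rank above $q\Delta_0$, with $\alpha=O(\kappa^{s-1}\log_{\Delta_0}\nu)$.
\end{corollary}

\section{Implementation in \texorpdfstring{\MPC}{MPC}}\label{sec:mpc}

Sorting, prefix sums, minima by key and lookups by key take $O(1)$ rounds, with total memory linear in the size of their input and output \cite{GSZ11}. We apply them to polynomially many records of $O(n^{\gamma/2})$ words each. We also use graph exponentiation in the following form.

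\begin{lemma}\label{lem:circuit}
Consider a circuit with $N\le\poly(n)$ gates arranged in $T$ levels. Each gate has at most $d$ inputs, where $d\ge2$, all in the previous level. It computes a value of $O(1)$ words by a rule described in $O(d)$ words. If $h\ge1$ and $d^h\le n^{\gamma/2}$, then all gates can be evaluated in $O(1+\log h+T/h)$ rounds with total memory $O(Nd^h)$.
\end{lemma}
\begin{proof}
Unfolding the circuit for $j$ levels below a gate gives a tree of $O(d^j)$ words. A gate obtains its tree of depth $i+j$ from its tree of depth $i$ by looking up the trees of depth $j$ of the leaves. So all gates learn their trees of depth $h$ in $O(1+\log h)$ rounds. We then evaluate $h$ levels at a time. Each gate in these levels looks up the values, in the last evaluated level, that occur in its tree, and computes its own value locally.
\end{proof}

\begin{lemma}\label{lem:impl}
The algorithm of Section~\ref{sec:general} can be executed in $O(\log k+\frac{t\log\kappa}{\log(t+1)})$ rounds with total memory $\tO(m+fnB)$.
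\end{lemma}
\begin{proof}
Ranks and layers are found by sorting. There are $O(\log k)$ layers, so it suffices to treat one of them. For every run, each element of the initial set $A$ draws in advance the number of steps that it survives. This number travels with the label.

\emph{Simulated edges.} We cannot store the state of every edge in every run. In run $c$ we simulate only the edges that have an endpoint in $W_c$ or that consult $c$. Over all runs, this makes at most $(6+L)|E'|$ simulated edges. Every dart in a set $\Av(a)$ has an endpoint in $R\subseteq W_c$, so it is simulated. The simulated edges therefore behave exactly as in the full run. Every edge that a step adds to $H_c$ is simulated as well. So we obtain all of $H_c$ and all the votes.

\emph{Initialization.} Every dart of $G$ whose head is a center proposes itself as the anchor of its tail, in the run of that center. Minima by key give all anchors.

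\emph{Steps without a cap.} Consider a live simulated dart $a'$ on an edge $e'$ with $|e'\setminus R|\le1$. It registers under the key
\[
(\text{run},\ \text{group},\ e'\setminus R,\ \tau(a')).
\]
If $\tau(a')\in A'$, it also registers under the same key with $*$ as the last entry. A dart $a=(u,v)$ looks up the first dart under six keys: the third entry is $\emptyset$, $\{u\}$ or $\{v\}$, and the last is $\tau(a)$ or $*$. The earliest answer is the witness if its edge precedes the edge of $a$. Otherwise $a$ is fresh.

The labels of vertices in Phase~1 are found by the same lookups, with $O(qn)$ queries. Contraction is a relabeling, and the regrouping before the long epoch is a sort of the vertices by run and label. Each of these operations takes $O(1)$ rounds.

\emph{The long epoch.} The groups are fixed, and all relay sets can be drawn in advance. So the sets $\Av(a)$ of all $h$ steps are determined at the start. For each step, sort the darts by $(\text{run},\text{group},e'\setminus R)$ and then by $\prec$. Each set $\Av(a)$ is a union of prefixes of at most three of the resulting lists. We compute its size, and we list its members if $a$ is not crowded.

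Form a circuit with one gate for each simulated edge and each step. The value of the gate is the state of the edge after the step: its status, its two labels, and whether it has been added. It depends on at most $2\Gamma^{13}+1\le\Gamma^{15}$ values from the previous step. There are $\tO(qn\Gamma^2)$ gates, and $\Gamma^{15h+2}\le B\le n^{\gamma/2}$. Lemma~\ref{lem:circuit} evaluates the circuit in $O(\log k)$ rounds with total memory $\tO(fnB)$.

Phase~1 has $O(\log k)$ steps, and Lemma~\ref{lem:stretch} bounds the number of steps in the main epochs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Delta_0=\lceil\max\{D,\log K\}\rceil$. Output all edges of rank at most $q\Delta_0$, together with the edges selected in Section~\ref{sec:general}. We have $\log_{\Delta_0}\nu\le k$. By Corollary~\ref{cor:layers}, the result is w.h.p.\ an $f$-fault-tolerant spanner of stretch $O(k\kappa^{s-1})$, and its expected size is $O(fnD+fn\log K)$. To get the size bound w.h.p., run $O(\log n)$ independent copies in parallel and return the smallest output. Lemma~\ref{lem:impl} gives the rounds and the memory.
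\end{proof}

\section{Spanners with Stretch \texorpdfstring{$2k-1$}{2k-1}}

In Corollary~\ref{cor:layers}, the stretch decreases as the rank grows. So the constant factor that it loses matters only for edges of small rank, and these can be handled without any contraction.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\Delta_0=\lceil D\rceil^C$ for a large integer constant $C$. Apply Section~\ref{sec:general} with $t=\kappa$. Then $\kappa^{s-1}\le2$ and $\log_{\Delta_0}\nu\le k/C$. For $C$ large enough, Corollary~\ref{cor:layers} handles all edges of rank above $q\Delta_0$ with stretch at most $2k-1$. It selects $O(fn\log^3k)=O(k^2Z)$ edges in expectation, and by Lemma~\ref{lem:impl} it takes $O(\log k+\kappa)$ rounds.

Let $E'$ be the set of remaining edges, so $|E'|\le nq\Delta_0$. Cut the darts of $E'$ leaving each vertex $u$ into as few stars as possible, each with hub $u$ and at most $q\Delta_0$ darts. There are at most $3n$ stars. In each of $q$ runs, all edges of $E'$ start live, $A=V$, and every dart is labeled by its tail. The radii are $(0,0)$. Perform one phase, consisting of one epoch of $k$ steps with $\theta=1/(2k)$ and cap $\Delta_0^{13}$. The first $k-1$ steps have $b=D$, and the last has $A'=\emptyset$.

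\emph{Stretch.} No edge is live after the last step. Before step $j$ the radii are $(0,j-1)$. By Lemma~\ref{lem:radius}, every edge that is not missed is $(2k-1)$-covered.

\emph{Size.} In the first step, the target of a witness is its head, which is a relay. So all later labels belong to the first relay set. The expected number of labels in use before the last step is therefore at most $\nu/D^{k-1}=D$. By Lemma~\ref{lem:cost}, every step has expected cost $O(qnDk)$, apart from crowding. Since $\mathbb E|\Av(a)|\le\Delta_0$, crowding causes at most $2nq\Delta_0\cdot\Delta_0^{-12}\le qn$ misses per step in expectation. A run thus has expected cost $O(k^2Z)$, and Lemma~\ref{lem:vote} applies.

\emph{Rounds and memory.} Simulate edges as in Lemma~\ref{lem:impl}. Let $h=\lfloor\log B/(20\log\Delta_0)\rfloor$. Then $h\le k$, and $h+1=\Omega(k/\kappa)$ because $\Delta_0\le D^{2C}$. If $h=0$, then $k=O(\kappa)$, and we execute the steps one at a time without the cap. If $h\ge1$, we build the circuit from the proof of Lemma~\ref{lem:impl}. It has $k$ levels and $\tO(qn\Delta_0)$ gates, each with at most $\Delta_0^{15}$ inputs. Lemma~\ref{lem:circuit} evaluates it in $O(\log k+k/h)=O(\log k+\kappa)$ rounds with total memory $\tO(fnB)$.

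As before, parallel repetition gives the size bound w.h.p.
\end{proof}

\section{Special Cases and Connectivity Certificates}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
We use $\kappa^{s-1}\le\kappa^{1/\log(t+1)}$. For the first two items, take $t=\min\{\kappa,\lceil2^{1/\eps}\rceil\}$, with $\kappa=k$ and $\kappa=\max\{2,\lceil\kappa_G\rceil\}$ respectively. In both cases $fn\,\nu^{1/\kappa}\le m$.

For the third item, take $\kappa=\min\{k,\lceil\log^ck\rceil+1\}$ and $t=\min\{\kappa,\lceil\log k\rceil\}$. Then $\log\kappa/\log(t+1)=O(1)$. For the fourth, use Theorem~\ref{thm:exact} with $\kappa=\min\{k,\lceil\log k\rceil+1\}$. If $\kappa=k$ in either of these two cases, the total memory is $\tO(m)$ because $m>Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cert}]
If $m\le4fn$, output $G$. Otherwise $\nu\ge4$, and we apply Theorem~\ref{thm:main} with $\kappa=k=\lfloor\log\nu\rfloor$ and $t=1$. Then $D\le4$, so the size is $O(fn)$ and the total memory is $\tO(m)$. The number of rounds is $O(\log k)=O(\log\log n)$.
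\end{proof}

\end{document}
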